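\documentclass{iopart}
\usepackage{iopams}
\begin{document}
\title{Max-plus analysis on binary particle systems with any number of neighbors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the particle cellular automata (PCA) whose potential obeys a max-min-plus equation, with any number of neighbors. We first prove that every solution stays within an explicit constant of the viscosity solution of the Hamilton--Jacobi equation given by the fundamental diagram. This holds for all times and needs no convexity. Then, for every diagram that occurs, we construct a rule whose periodic solutions become exact traveling waves in a time linear in the period. Finally, we solve in closed form an infinite family containing PCA4-1, 4-2 and 4-3, and give a diagram for which no rule of the class has such a closed form.
\end{abstract}
\maketitle

\section{Introduction}
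A cellular automaton (CA) is specified by a finite table, but the table seldom shows how a solution depends on its initial data. This is so even for particle CA (PCA), the binary rules that conserve the number of 1's \cite{boccara}. Their most studied characteristic is the fundamental diagram (FD), the graph of the long-time flux against the density.

Max-plus algebra gives access to some of these rules. Ultradiscretization \cite{tokihiro} connects the Burgers equation with rule 184, also called PCA3. The associated Cole--Hopf transformation yields the general solution of this rule \cite{nishinari}.

Takahashi, Matsukidaira, Hara and Feng \cite{tmhf} extended this analysis to the four-neighbor rules PCA4-1, 4-2 and 4-3. They found general solutions, showed that periodic solutions end as traveling waves, and derived the FD's. Among the problems they left were rules with more neighbors, real initial data, and the relation of PCA to a continuous equation. Okumura, Matsukidaira and Takahashi \cite{okumura} read off max-min-plus equations for 26 five-neighbor rules from numerical FD's. They left open the asymptotic analysis of those rules and the theory for a general neighborhood. Other work has solved three-neighbor lattice equations \cite{ikegami} and treated particular five-neighbor rules with multivalued FD \cite{endo,okamoto,tmo}.

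On the continuous side, monotone schemes converge to viscosity solutions \cite{cl,chatterjee}. In lattice units, the classical estimate of \cite{cl} allows an error of order $\sqrt n$ after $n$ steps. A bounded error is known for traffic CA with a triangular FD \cite{daganzo}, and for the convex shape grown by a monotone CA from a finite seed \cite{willson,gravner}.

Here we treat all PCA having a max-min-plus equation for the potential, and obtain the following results.
\begin{itemize}
\item For every such rule and arbitrary initial data, the potential differs from the solution of $G_t+Q(G_x)=0$ by at most an explicit constant at all times. Here $Q$ is the FD, which may have any number of convex and concave corners.
\item Every possible FD is realized by an explicit rule whose solutions of period $K$ are exact traveling waves after $O(K)$ steps. The final states are determined completely. All other rules with this FD follow a traveling wave up to a bounded error after the same time.
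\item The general solutions of \cite{tmhf} extend to an infinite family of rules and to real data. They cannot extend to the whole class, because there is an FD for which no rule has a formula of that kind.
\end{itemize}

Section~\ref{sec:class} describes the class of rules and their FD's. Section~\ref{sec:analysis} gives the results on solutions and asymptotic behavior, and Section~\ref{sec:remarks} contains concluding remarks. Standard formulas are collected in \ref{app:formulas}. The main proofs occupy \ref{app:bound} to \ref{app:nogo}.

\section{Classification of ordered particle CA}\label{sec:class}
\subsection{Particle CA and its potential}
Let $u_j^n\in\{0,1\}$ be the state at site $j$ and time $n$. A PCA with neighbors $j+r_1,\ldots,j+r_2$, where $r_1\le0\le r_2$, has the form \cite{hattori}
\[
 u_j^{n+1}=u_j^n+q_{j-1}^n-q_j^n,\qquad q_j^n=q(u_{j+r_1+1}^n,\ldots,u_{j+r_2}^n),
\]
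with an integer flux $q$ such that $q(0,\ldots,0)=0$. We introduce the potential $F$ and its evolution operator $\Phi$ by
\[
 u_j^n=F_j^n-F_{j-1}^n,\qquad F_j^{n+1}=F_j^n-q_j^n=(\Phi F^n)_j.
\]
An integer sequence with increments 0 or 1 is called a binary potential. Inequalities, maxima and minima of sequences are taken site by site. We call the PCA `ordered' if $F\le F'$ implies $\Phi F\le\Phi F'$ for binary potentials.

\subsection{Max-min-plus expression}
By a `line' we mean a function $\ell(\rho)=v_\ell\rho+w_\ell$ with integer coefficients. Following \cite{okumura}, we associate with it the translation
\[
 (T_\ell F)_j=F_{j-v_\ell}-w_\ell.
\]
A PCA is ordered if and only if
\begin{equation}\label{rule}
 \Phi=\max_a\min_{\ell\in S_a}T_\ell
\end{equation}
for finitely many finite nonempty sets $S_a$ of lines. This is a version of Matheron's representation \cite{matheron}. Sufficiency is clear. For necessity, take a binary potential $\pi$ on $r_1\le k\le r_2$ with $\pi_0=0$. Continue it with increments 1 on the left and 0 on the right. The minimum of $F_{j+k}-\pi_k$ over all $k$ is then attained in $[r_1,r_2]$, so that
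\[
 (\Phi F)_j\ge(\Phi\pi)_0+\min_{r_1\le k\le r_2}(F_{j+k}-\pi_k).
\]
Equality holds when $\pi_k=F_{j+k}-F_j$ on $[r_1,r_2]$. Taking the maximum over $\pi$ gives (\ref{rule}).

Conversely, every expression (\ref{rule}) preserves binary potentials. It therefore defines a PCA, once an integer is added to make $q(0,\ldots,0)=0$. It also defines an evolution for real data. The rules solved in \cite{nishinari,tmhf} are as follows.
\begin{itemize}
\item PCA3: $\max(T_\rho,T_{1-\rho})$
\item PCA4-1: $\max(T_{2\rho},T_{1-\rho})$
\item PCA4-2: $\max(T_{1-\rho},\min(T_{2\rho-1},T_{-\rho}))$
\item PCA4-3: $\max(T_{1-\rho},\min(T_{2\rho-1},T_0))$
\end{itemize}
The 26 rules of \cite{okumura} are also ordered.

\subsection{Fundamental diagram}
Put
\begin{equation}\label{Q}
 Q(\rho)=\min_a\max_{\ell\in S_a}\ell(\rho).
\end{equation}
Then $\rho j-nQ(\rho)$ is an exact real solution of (\ref{rule}). If binary data have period $K$ and density $\rho$, the sequence $F_j^0-\rho j$ oscillates by at most $K$. The usual comparison argument for max-min functions \cite{gunawardena} gives
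\begin{equation}\label{drift}
 |F_j^n-F_j^0+nQ(\rho)|\le K.
\end{equation}
Hence the time average of $\overline q^n=K^{-1}\sum_{j=1}^Kq_j^n$ tends to $Q(\rho)$, and (\ref{Q}) is the FD. In particular PCA4-4, whose FD has two branches \cite{tmhf}, is not ordered.

Call a continuous function $Q$ on $[0,1]$ `admissible' if $Q(0)=0$ and its graph consists of finitely many pieces of lines. A continuous piecewise linear function on an interval is a max-min combination of its own linear pieces \cite{ovchinnikov}. Thus the FD's of ordered PCA with neighbors $j+r_1,\ldots,j+r_2$ are exactly the admissible functions with slopes in $[-r_2,-r_1]$. We call a maximal closed interval on which $Q$ is linear a `phase', and a common end of two phases a `critical density'.

\section{Max-plus analysis of ordered PCA}\label{sec:analysis}
\subsection{Arbitrary rules}
Let $\Phi$ be any rule (\ref{rule}) and put $L=\bigcup_aS_a$. Let the data $u_j^0$ be real numbers in a compact interval $I$, not necessarily periodic. Extend $F^0$ to a Lipschitz function $G(x,0)$ with slopes in $I$, for example by linear interpolation. Let $G$ be the viscosity solution of
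\begin{equation}\label{HJ}
 G_t+Q(G_x)=0.
\end{equation}
\emph{Then, for all $j$ and all $n\ge0$,}
\begin{equation}\label{bound}
 -C_-\le F_j^n-G(j,n)\le C_+,
\end{equation}
\emph{where}
\[
 C_\pm=\max_{\rho\in I}\sum_{\ell\in L}\max\bigl(0,\pm(Q(\rho)-\ell(\rho))\bigr).
\]
We prove this in \ref{app:bound}.

The derivative $G_x$ is the entropy solution of $\rho_t+Q(\rho)_x=0$. By (\ref{bound}), it predicts the number of particles in any interval of sites, at any time, with an error of at most $C_++C_-$. For PCA4-2 and 4-3 with $I=[0,1]$ we have $C_\pm=1$. The error need not decay. For PCA3 started from $\cdots0101\cdots$ with linear interpolation, its size is $1/2$ at every second site for all $n\ge1$.

\subsection{Product rules}\label{sec:product}
The FD alone does not decide whether solutions become exact traveling waves with velocity $Q'(\rho)$. For example, let $(\Phi F)_j$ be the median of $F_{j-2}+1$, $F_j$ and $F_{j+2}-1$. Then $Q=0$, but $\cdots11001100\cdots$ is shifted by two sites at every step. We now construct, for every FD, a rule free of such oscillations.

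For a reduced fraction $c=p/d$ in $(0,1)$, define
\[
 (D_cF)_j=\max_{0\le k\le d}(F_{j+k}-\lceil ck\rceil),\qquad
 (E_cF)_j=\min_{0\le k\le d}(F_{j+k}-\lfloor ck\rfloor).
\]
These are a dilation and an erosion in the sense of \cite{matheron}. Their functions (\ref{Q}) are $\min(0,p-d\rho)$ and $\max(0,p-d\rho)$ respectively. Traffic-like rules adapted to a rational threshold were used earlier for density classification \cite{chau}.

Let $Q$ be admissible and not linear. The two lines meeting at a critical density $c=p/d$ differ by an integer multiple of $p-d\rho$. Hence the slope changes there by $\pm J_c$, where $J_c=m_cd$ with a positive integer $m_c$. Put $P_c=D_c$ if the slope decreases at $c$, and $P_c=E_c$ if it increases. The functions (\ref{Q}) add under composition, so there is a unique line $\ell_*$ for which
\begin{equation}\label{product}
 \Phi=T_{\ell_*}\prod_cP_c^{\,m_c}
\end{equation}
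has the FD $Q$. The factors may be taken in any order. This `product rule' is an ordered PCA with at most $1+\sum_cJ_c$ neighbors. For instance, PCA3 is $T_\rho D_{1/2}$ and PCA4-1 is $T_{2\rho}D_{1/3}$.

Let $\delta$ be the least distance between a critical density of type $D$ and one of type $E$, with $\delta=\infty$ if only one type occurs. Put
\[
 \tau=\frac{1}{\min_cJ_c}\Bigl(1+\frac1{2\delta}\Bigr).
\]
\emph{Take any binary data of period $K$ whose density $\rho$ lies in a phase $[\alpha,\beta]$, end points included. Let $\ell$ be the line of this phase. Then, for all $n\ge\tau K$, all $j$ and all $k\ge1$, the solution of (\ref{product}) satisfies}
\begin{eqnarray}
 \lfloor\alpha k\rfloor\le u_{j+1}^n+\cdots+u_{j+k}^n\le\lceil\beta k\rceil,\label{balance}\\
 F^{n+1}=T_\ell F^n,\qquad u_j^{n+1}=u_{j-v_\ell}^n,\qquad\overline q^n=Q(\rho).\label{wave}
\end{eqnarray}
\emph{Moreover, every configuration satisfying (\ref{balance}) evolves by (\ref{wave}).} The final states are therefore exactly those described by (\ref{balance}). The proof is in \ref{app:wave}.

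A time of order $K$ is necessary to reach (\ref{balance}). Indeed, fix $0<\rho<1$ and start from one block of 1's per period. Long runs of both symbols survive for a time proportional to $K$, whereas (\ref{balance}) forbids long runs of at least one symbol.

This result has a consequence for all rules. \emph{For the same data and any ordered PCA with FD $Q$,}
\begin{equation}\label{allwave}
 -C_-\le F_j^n-\psi(j-v_\ell n)+w_\ell n\le C_+\qquad(n\ge\tau K),
\end{equation}
\emph{where $\psi$ has slopes in $[\alpha,\beta]$ and is independent of the rule.}

To see this, let $G$ solve (\ref{HJ}) with the linear interpolation of $F^0$ as data. For a positive integer $N$, the sequence $NG(j/N,0)$ is the potential of binary data with period $NK$ and density $\rho$. Apply the product rule to it for $\lceil\tau NK\rceil$ steps. Using (\ref{bound}) and (\ref{balance}) and letting $N\to\infty$, we find that $G(\cdot,\tau K)$ has slopes in $[\alpha,\beta]$. Equation (\ref{HJ}) is linear for such slopes, so $G(x,t)=\psi(x-v_\ell t)-w_\ell t$ for $t\ge\tau K$. Now (\ref{bound}) for the given rule yields (\ref{allwave}). For general fluxes, convergence of periodic entropy solutions to traveling waves as $t\to\infty$ is due to Panov \cite{panov}.

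\subsection{Median rules}\label{sec:median}
Let $A$ and $B$ be finite nonempty sets of lines. Let $I$ be an interval, possibly unbounded, on which $\ell\ge\ell'$ for all $\ell\in A$ and $\ell'\in B$. With an arbitrary line $\ell_0$, put $T=T_{\ell_0}$ and
\begin{equation}\label{median}
 \Phi=\max(U,\min(T,V)),\qquad U=\max_{\ell\in A}T_\ell,\qquad V=\min_{\ell\in B}T_\ell.
\end{equation}
\emph{For all real data with $u_j^0\in I$, the general solution is}
\begin{equation}\label{solution}
 F^n=\max_{0\le k\le n}\min\Bigl(T^{n-k}U^kF^0,\ \min_{k<i\le n}T^{n-i}V^iF^0\Bigr).
\end{equation}
An empty minimum means $+\infty$. The powers are explicit:
\[
 (U^kF)_j=\max\Bigl(F_{j-\sum k_\ell v_\ell}-\sum k_\ell w_\ell\Bigr),
\]
where the maximum is over nonnegative integers $(k_\ell)_{\ell\in A}$ with sum $k$. The same holds for $V^k$ with $\min$ and $B$.

\emph{If $I\supset[0,1]$, every binary periodic solution whose density is interior to a phase satisfies (\ref{wave}) for all large $n$.} Both statements are proved in \ref{app:median}.

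Every pure maximum or minimum of translations is of the form (\ref{median}) on $[0,1]$, since $B$ or $A$ may consist of one line far from the others. The family contains PCA3, 4-1, 4-2 and 4-3. It also contains the rules PCA5-$m$ of \cite{okumura} with $m=1$, 3, 4, 5, 13, 14, 15, 38, 65, 68 and 69.

Formula (\ref{solution}) decides for which real data the general solutions of \cite{tmhf} are valid. Their variable is $f_j^n=F_j^n-j/2$. For PCA4-2 we have $A=\{1-\rho\}$ and $B=\{-\rho\}$, so their solution holds for all real data. For PCA4-3 we have $B=\{0\}$ and $I=(-\infty,1]$, and (\ref{solution}) reads
\[
 f_j^n=\max_{0\le k\le n}\min\Bigl(f_{j-2n+3k}^0-\frac k2,\ \min_{k<i\le n}f_{j-2n+2i}^0\Bigr).
\]
The terms with $i\le3k/2$ are redundant when all $u_j^0\le1$, and removing them gives their solution. The upper bound 1 is sharp. If $f_{\pm1}^0=a>1/2$ and $f_j^0=0$ otherwise, then $f_0^2\ge a-1/2$, while the formula gives 0.

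\subsection{A diagram without a finite formula}\label{sec:nogo}
The solutions of \cite{tmhf} and (\ref{solution}) have a common shape. They are built from terms $F_{j+\xi}^0+\eta$ by a fixed number of max and min operations. Each operation is binary, or runs over a finite set of integer tuples defined by linear inequalities. The quantities $\xi$ and $\eta$ and these inequalities are affine in $n$ and the indices, with integer coefficients. We call any such expression a `finite formula'.

Consider the admissible function with five phases
\begin{equation}\label{badQ}
 Q(\rho)=H(8\rho-4)-1,\qquad H(p)=\max(\min(0,1-|p|),|p|-3).
\end{equation}
\emph{No ordered PCA with this FD, whatever its number of neighbors, has a finite formula giving $F_j^n$ for all $n$ and all binary data.} The proof, in \ref{app:nogo}, uses (\ref{bound}) to transfer the question to (\ref{HJ}).

\section{Concluding remarks}\label{sec:remarks}
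The FD of an ordered PCA determines every solution up to a bounded error in the potential. Every admissible FD is realized by a rule that relaxes exactly in linear time. Finite formulas exist for the median rules and are impossible for the diagram (\ref{badQ}). The product rule for (\ref{badQ}) thus has exactly known final states although it has no finite formula.

Several problems remain. Our results do not cover rules that are not ordered, such as PCA4-4. A product rule may have more neighbors than its FD requires, and we do not know whether exact relaxation is always possible with the least number. For rules outside the product and median families, we have proved relaxation only in the form (\ref{allwave}). Finally, it would be interesting to characterize the FD's that allow a finite formula.

\appendix
\section{Formulas about max, min and viscosity solutions}\label{app:formulas}
The following properties of translations are used throughout.
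\begin{itemize}
\item By the distributive laws, any max-min combination of translations can be put in the form (\ref{rule}) with the same lines. It preserves order and commutes with translations and with the addition of real constants. Hence it preserves the property that all increments lie in a given interval.
\item If the increments of $F$ lie in $I$ and $\ell\ge\ell'$ on $I$, then $T_\ell F\le T_{\ell'}F$. Indeed, $(T_{\ell'}F-T_\ell F)_j=\ell(s)-\ell'(s)$, where $s$ is the mean increment between $j-v_\ell$ and $j-v_{\ell'}$. If these sites coincide, any $s$ will do.
\end{itemize}
We also need the following standard facts about (\ref{HJ}) \cite{cel,bardi}.
\begin{itemize}
\item Lipschitz data with slopes in a compact interval $I$ have a unique Lipschitz viscosity solution $G$. It satisfies $G_x\in I$ and (\ref{HJ}) almost everywhere.
\item The function $NG(x/N,t/N)$ solves the same equation. The function $-G(-x,t)$ solves the equation with $-Q$ in place of $Q$.
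\item Suppose a continuous function has finitely many affine pieces, each satisfying (\ref{HJ}). It is a viscosity solution if it satisfies the chord condition. This means that wherever $G_x$ jumps down (up) as $x$ increases, the graph of $Q$ between the two slopes lies on or below (above) its chord.
\item Suppose $Q\le\max_{\ell\in S}\ell$ for a finite set $S$. Then $G$ is a supersolution of the equation with this convex Hamiltonian. The comparison principle and the Hopf--Lax formula give, for $0<\eta\le t$,
\begin{equation}\label{hopf}
 G(x,t)\ge\min_\theta\Bigl(G\Bigl(x-\sum\theta_\ell v_\ell,\,t-\eta\Bigr)-\sum\theta_\ell w_\ell\Bigr),
\end{equation}
where $(\theta_\ell)_{\ell\in S}$ runs over the nonnegative vectors with sum $\eta$. In differential games this is called stability \cite{krasovskii}.
\end{itemize}

\section{Proof of (\ref{bound})}\label{app:bound}
We turn $G$ into an exact supersolution of the discrete equation by minimizing over a cube with one coordinate for each line. For $s=(s_\ell)\in[0,1]^L$, put
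\[
 \Gamma_{x,t}(s)=G\Bigl(x+\sum s_\ell v_\ell,\ t+\sum s_\ell\Bigr)+\sum s_\ell w_\ell,
\]
and define $W_j^n=\min_s\Gamma_{j,n}(s)$.

First we compare $W$ with $G$. For fixed $s$ we have, almost everywhere,
\[
 \sum s_\ell(v_\ell G_x+G_t+w_\ell)=\sum s_\ell(\ell(G_x)-Q(G_x))\ge-C_+.
\]
Integration along segments gives $\Gamma_{x,t}(s)\ge G(x,t)-C_+$ for almost all $(x,t)$, and hence for all $(x,t)$ by continuity. Since $\Gamma_{x,t}(0)=G(x,t)$, we obtain
\begin{equation}\label{WG}
 G(j,n)-C_+\le W_j^n\le G(j,n).
\end{equation}

Next we prove
\begin{equation}\label{super}
 \Phi W^n\le W^{n+1}.
\end{equation}
Fix $j$ and $n$. Among the minimizers of $\Gamma_{j,n+1}$, which form a compact set, choose $s$ with the least sum of coordinates. We claim that each $S_a$ contains a line $\ell$ with $s_\ell=0$.

Otherwise $\eta=\min_{\ell\in S_a}s_\ell$ is positive for some $a$. By (\ref{Q}), we may apply (\ref{hopf}) with $S=S_a$ at the point $(j+\sum s_\ell v_\ell,\ n+1+\sum s_\ell)$. This gives a nonnegative vector $\theta$, supported on $S_a$ and with sum $\eta$, such that
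\[
 \Gamma_{j,n+1}(s-\theta)\le\Gamma_{j,n+1}(s).
\]
The vector $s-\theta$ lies in the cube and has a smaller sum than $s$. This contradiction proves the claim.

Given $a$, take $\ell\in S_a$ with $s_\ell=0$, and let $s'$ be $s$ with this coordinate changed to 1. Then
\[
 (T_\ell W^n)_j\le\Gamma_{j-v_\ell,n}(s')-w_\ell=\Gamma_{j,n+1}(s)=W_j^{n+1}.
\]
Since $a$ is arbitrary, (\ref{super}) follows.

By (\ref{WG}) we have $F^0\le W^0+C_+$. Induction with (\ref{super}) gives
\[
 F_j^n\le W_j^n+C_+\le G(j,n)+C_+.
\]
For the lower bound, replace $F_j^n$ by $-F_{-j}^n$ and $G(x,t)$ by $-G(-x,t)$. This preserves $I$, exchanges max and min, and replaces each $\ell$ by $-\ell$ and $Q$ by $-Q$. The upper bound for the new rule is the lower bound in (\ref{bound}).

\section{Proof of relations (\ref{balance}) and (\ref{wave})}\label{app:wave}
We show that, for each critical density $c$ and all $n\ge\tau K$, $j$ and $k\ge1$,
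\begin{equation}\label{onec}
\eqalign{
 F_{j+k}^n-F_j^n\ge\lfloor ck\rfloor\qquad\mbox{if }\rho\ge c,\\
 F_{j+k}^n-F_j^n\le\lceil ck\rceil\qquad\mbox{if }\rho\le c.}
\end{equation}
This implies (\ref{balance}), since the bounds with $\alpha=0$ or $\beta=1$ are trivial.

The exchange of particles and holes, $F_j\to j-F_j$, turns $E_\gamma$ into $D_{1-\gamma}$ and conversely. It exchanges the two statements in (\ref{onec}) and preserves $\tau$. We may therefore assume $P_c=D_c$.

For a binary potential $F$, put $h(j)=F_j-cj$. Then $h(j+K)-h(j)=K(\rho-c)$. We call $(i,j)$ a `valley' if
\[
 i<j<i+K,\qquad b=\min(h(i),h(i+K))-h(j)\ge1,
\]
and we call $b$ its depth. The increments of $h$ are $-c$ or $1-c$, so
\begin{equation}\label{depth}
 b\le\min\bigl(c(j-i),(1-c)(i+K-j)\bigr)\le c(1-c)K\le K/4.
\end{equation}

A failure of (\ref{onec}) produces a valley. If the first statement fails, there are sites $i<j$ with $h(i)\ge h(j)+1$. Since $\rho\ge c$, this inequality survives when we decrease $j$ by multiples of $K$ until $i<j\le i+K$. As $h(i+K)\ge h(i)$, the pair $(i,j)$ is then a valley. If the second statement fails, there are sites $j<i+K$ with $h(i+K)\ge h(j)+1$. We increase $j$ by multiples of $K$ and argue in the same way with $\rho\le c$.

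It remains to show that a valley at time $n$ forces $n<\tau K$. We trace its sites backward through the factors of (\ref{product}). The preservation of order used below is a lattice analogue of the lap number principle \cite{matano}.

\subsection{One backward step}
Let $F'=D_\gamma F$, where $\gamma$ has denominator $d$, and put $h'(j)=F'_j-cj$. Then
\[
 h'(j)=\max_{0\le k\le d}(h(j+k)-\lambda_k),\qquad\lambda_k=\lceil\gamma k\rceil-ck.
\]
We have $(\gamma-c)k\le\lambda_k<(\gamma-c)k+1$, with equality on the left for $k=0$ and $k=d$. Let $k_0\in\{0,d\}$ minimize $(\gamma-c)k$. When $\gamma=c$, both choices are allowed.

Take a `high' site $i$ and a `low' site $j$, in either order, with $h'(i)\ge h'(j)+1$. Move the high site to $i^*=i+k$, where $k$ attains the maximum defining $h'(i)$. Move the low site to $j^*=j+k_0$. Since $h(i^*)=h'(i)+\lambda_k$ and $h(j^*)\le h'(j)+\lambda_{k_0}$, we have
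\begin{equation}\label{gain}
 h(i^*)-h(j^*)\ge h'(i)-h'(j)+|\gamma-c|\,|k-k_0|.
\end{equation}

The two sites keep their order. They cannot coincide, by (\ref{gain}). If their order were reversed, we would have $i^*=j+k'$, with $0<k'<k$ in the case $k_0=0$ and $k<k'<d$ in the case $k_0=d$. In both cases $(\gamma-c)k'\le(\gamma-c)k$. Hence
\[
 h(i^*)\le h'(j)+\lambda_{k'}<h'(j)+1+(\gamma-c)k\le h'(i)+\lambda_k=h(i^*),
\]
which is impossible.

For $F'=E_\gamma F$, we exchange particles and holes. This replaces $c$ by $1-c$ and $h$ by $-h$. The same conclusions follow with the roles reversed: all high sites move by the same $k_0$, and each low site moves by its own $k$. Order is again preserved and (\ref{gain}) holds.

For the factor $T_{\ell_*}$, we move all sites by $-v_{\ell_*}$. Differences of $h$ are unchanged.

\subsection{Lifetime of a valley}
Let $(i,j)$ be a valley at time $n$. Trace back to time 0 the high sites $i$ and $i+K$ and two low sites $j_1$ and $j_2$, both starting at $j$. By periodicity, the two high sites can always be moved by the same amount. At each factor $D_c$, choose $k_0=0$ for $j_1$ and $k_0=d$ for $j_2$. This is consistent, because the move of a high site there does not depend on $k_0$.

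Both $(i,j_1)$ and $(i,j_2)$ remain valleys, and their depths $b_1$ and $b_2$ never decrease. The difference $j_2-j_1$ changes as follows.
\begin{itemize}
\item The factors $D_c$ increase it by $J_c$ in each time step.
\item The translation and the factors $D_\gamma$ with $\gamma\ne c$ leave it unchanged.
\item A factor $E_\gamma$ moves the low sites by some $k_1$ and $k_2$, and changes it by at most $|k_1-k_0|+|k_2-k_0|$. By (\ref{gain}), this is at most $1/\delta$ times the increase of $b_1+b_2$.
\end{itemize}
By (\ref{depth}), the total increase of $b_1+b_2$ is at most $K/2$. At time 0 both low sites still lie strictly between $i$ and $i+K$. Therefore
\[
 K>j_2-j_1\ge nJ_c-\frac K{2\delta}.
\]
This gives $n<\tau K$ and proves (\ref{balance}).

\subsection{Motion of the final states}
Suppose $F$ satisfies (\ref{balance}). Each critical density $c=p/d$ has $c\ge\beta$ or $c\le\alpha$. In the first case we have, for $0\le k\le d$,
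\[
 F_{j+k}-F_j\le\lceil ck\rceil,\qquad F_{j+d}-F_{j+k}\le\lceil c(d-k)\rceil=p-\lfloor ck\rfloor.
\]
Hence $D_cF=F$ and $(E_cF)_j=F_{j+d}-p$. In the second case the lower bounds give $E_cF=F$ and $(D_cF)_j=F_{j+d}-p$ in the same way.

Thus each factor acts as the translation belonging to its own function (\ref{Q}) on $[\alpha,\beta]$. Translations preserve (\ref{balance}), so $\Phi F=T_\ell F$. Taking differences gives $u_j^{n+1}=u_{j-v_\ell}^n$. Averaging $F_j-(T_\ell F)_j$ over a period gives $\overline q^n=\ell(\rho)=Q(\rho)$.

\section{Proof that (\ref{solution}) solves (\ref{median})}\label{app:median}
\subsection{General solution}
All operators commute with $T$. Replacing $\Phi$, $U$ and $V$ by $T^{-1}\Phi$, $T^{-1}U$ and $T^{-1}V$, we may assume that $T$ is the identity $\mathrm{id}$. On sequences with increments in $I$ we have $U\le V$. Hence $U^k\le V^k$, and $\Phi=\min(V,\max(\mathrm{id},U))$ as well. Put
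\[
 X_{k,n}=\min(U^k,V^{k+1},\ldots,V^n),\qquad Y_{k,n}=\max(V^k,U^{k+1},\ldots,U^n).
\]

We show $\Phi^n\ge X_{k,n}$ for $0\le k\le n$ by induction on $n$. Since $V$ distributes over min, the inequality $\Phi\ge\min(\mathrm{id},V)$ gives the case $k=0$. It also gives $V^i\Phi\ge\min(V^i,V^{i+1})$. For $k\ge1$ we use $\Phi\ge U$ and obtain
\[
 \Phi^n\ge X_{k-1,n-1}\Phi\ge\min(U^k,V^k,\ldots,V^n)=X_{k,n}.
\]
Exchanging max and min gives $\Phi^n\le Y_{k,n}$.

It remains to prove $\max_kX_{k,n}\ge\min_kY_{k,n}$. Evaluate all operators on $F^0$ at one site, and let $\lambda=\min_kY_{k,n}$. Let $k\le n$ be the largest index with $U^k\ge\lambda$ or $V^k<\lambda$. It exists because $U^0=V^0$. For $k<i\le n$ we have $U^i<\lambda\le V^i$. If $V^k<\lambda$, then $Y_{k,n}<\lambda$, a contradiction. Thus $U^k\ge\lambda$, and so $X_{k,n}\ge\lambda$. This proves (\ref{solution}).

\subsection{Asymptotic behavior}
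Let $\rho$ be interior to a phase with line $\ell$. If $\ell\in A$, then $\Phi\ge T_\ell$, so $T_\ell^{-n}F^n$ is nondecreasing in $n$. On one period it is integer valued, and bounded by (\ref{drift}). It is therefore eventually constant, which gives (\ref{wave}). The case $\ell\in B$ is symmetric.

Otherwise $\ell=\ell_0\notin A\cup B$. On the phase, the lines of $A$ lie on or above $\ell_0$ and those of $B$ lie on or below it. At the interior point $\rho$ these inequalities are strict. Comparison with linear solutions shows that $T^{-k}U^kF^0\to-\infty$ and $T^{-k}V^kF^0\to+\infty$ as $k\to\infty$. Only boundedly many indices then matter in (\ref{solution}). Hence $T^{-n}F^n$ is eventually constant, and (\ref{wave}) follows again.

\section{Proof that (\ref{badQ}) admits no finite formula}\label{app:nogo}
We construct solutions of (\ref{HJ}) whose values have arbitrarily large denominators, although the coefficients of their data have denominator 8. Then we show that a finite formula would bound these denominators.

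\subsection{A family of solutions}
Fix an integer $M\ge2$ and put $\Lambda=24M$. Define $y_{-1}=y_0=0$ and
\[
 y_m=\frac{y_{m-1}}2-m=2-2m-2^{1-m}\qquad(1\le m\le M).
\]
Then $-2M<y_m\le0$ and $0\le y_{m-1}-y_m<2$. For $1\le m\le M$, put
\[
 t_m=m\Lambda+\frac{y_{m-1}-y_m}2,\qquad I_m=\Bigl[t_m-\frac52(y_{m-2}-y_m),\ t_m\Bigr].
\]
Note that $I_m\subset[m\Lambda-10,m\Lambda+1]$.

Let $a(t)$ and $b(t)$ be continuous functions with $a(0)=b(0)=0$. On $I_m$, one of them decreases from $y_{m-2}$ to $y_m$ at the rate $2/5$, namely $a$ if $m$ is odd and $b$ if $m$ is even. They are constant otherwise. Let $\varphi_1(\xi)$ and $\varphi_2(\xi)$ be the minima of $|\xi-m\Lambda|-2m$ over the odd and the even $m\in[1,M]$ respectively. We claim that
\begin{equation}\label{g}
\fl g(x,t)=\min\bigl(3x+\varphi_1(t-x),\ x+a(t),\ -x+b(t),\ -3x+\varphi_2(t+x)\bigr)
\end{equation}
is a viscosity solution of $g_t+H(g_x)=0$.

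The two middle terms meet at $X(t)=(b-a)/2$, and $|X|<1$. At $x=X$, the first term exceeds them by the minimum over odd $m$ of
\[
 e_m(t)=|t-X-m\Lambda|-2m-(2a-b).
\]
If $|t-m\Lambda|\ge\Lambda/2$, then $e_m\ge12M-1-4M>0$. In the remaining range, $b=y_{m-1}$ and $e_m(t_m)=0$. On $I_m$, both $|t-X-m\Lambda|$ and $2a-b$ decrease at the rate $4/5$, so $e_m=0$ there. Within this range, $e_m$ decreases before $I_m$ and increases after it. Thus $e_m\ge0$, with equality exactly on $I_m$. The same argument applies to the fourth term and even $m$.

The first term of (\ref{g}) has slope 2 or 4 in $x$, and the fourth has slope $-2$ or $-4$. Consequently $g$ is the minimum of the first two terms for $x\le X$, and of the last two for $x\ge X$. While $a$ decreases, the first term lies below the second for all $x<X$ and has slope 4 at $X$. The symmetric statement holds while $b$ decreases. It follows that every affine piece of $g$ satisfies the equation.

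The possible jumps of $g_x$ are as follows.
\begin{itemize}
\item Between 2 and 4, between $-2$ and $-4$, or from 1 to $-1$. Here $H$ is linear.
\item From 2 or 4 down to 1, or from $-1$ down to $-2$ or $-4$. Here $H$ is convex.
\item From 4 down to $-1$, or from 1 down to $-4$. Here the chord condition holds because $H(p)\le(p+1)/5$ on $[-1,4]$ and $H$ is even.
\end{itemize}
This proves the claim. At $t=(M+1)\Lambda$ both $\varphi_1(t)$ and $\varphi_2(t)$ are positive, so $g(0,t)=y_M$.

Now $G(x,t)=g(x,8t)/8+x/2+t$ solves (\ref{HJ}) for the diagram (\ref{badQ}). The function $8G(x,0)$ is a finite max-min combination of functions $\mu x+\nu$, with integers $\mu$, $\nu$ and $0\le\mu\le8$. For $n_0=3M(M+1)$, the value
\begin{equation}\label{denominator}
 G(0,n_0)=n_0+y_M/8
\end{equation}
has denominator $2^{M+2}$ in lowest terms.

\subsection{Denominators allowed by a finite formula}
Suppose an ordered PCA with FD (\ref{badQ}) has a finite formula. For a positive integer $N$, take the binary potential $F_j^0=\lfloor NG(j/N,0)\rfloor$. Removing the floor changes the solution of (\ref{rule}) by at most 1. Hence (\ref{bound}) gives
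\begin{equation}\label{limit}
 F_0^{Nn_0}/N\to G(0,n_0)\qquad(N\to\infty).
\end{equation}

For an integer $z$, the condition $F_j^0\ge z$ is a Boolean combination of inequalities $\mu j+\nu N\ge8z$. Read each max in the finite formula as `there exists' and each min as `for all'. The condition $F_0^{Nn_0}\ge z$ then becomes a formula of linear integer arithmetic in $z$ and $N$. Its number of quantifiers is independent of $M$. The coefficients of $z$ and of the quantified indices are bounded independently of $M$. Only the number of inequalities, the coefficients of $N$ and the constants may depend on $M$.

Eliminate the quantifiers by Cooper's procedure \cite{cooper}. To remove an index $k$, it first scales each inequality and congruence containing $k$ so that the coefficient becomes $\pm\lambda$, where $\lambda$ is the least common multiple of the coefficients of $k$. It then replaces $\lambda k$ by finitely many test values, with a congruence expressing divisibility by $\lambda$. Each test value is a constant plus a bound on $\lambda k$ taken from one of the inequalities. There is also a case at infinity, in which the inequalities containing $k$ become truth values and constants are substituted in the congruences.

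After one such step, the coefficients of $z$ and of the remaining indices are bounded in terms of the previous bound alone. We therefore end with a Boolean combination of congruences and inequalities
\[
 \sigma z\ge\sigma'N+\sigma''
\]
with integer coefficients, where $|\sigma|\le\sigma_0$ and $\sigma_0$ is independent of $M$.

Between the thresholds $(\sigma'N+\sigma'')/\sigma$ with $\sigma\ne0$, the truth value is periodic in $z$, with a period independent of $N$. On the other hand, the condition holds exactly for $z\le F_0^{Nn_0}$. Hence $F_0^{Nn_0}$ lies within one period of some threshold. One of the finitely many inequalities serves for infinitely many $N$, and (\ref{limit}) gives $G(0,n_0)=\sigma'/\sigma$. This contradicts (\ref{denominator}) as soon as $2^{M+2}>\sigma_0$.

\end{document}
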